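\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\T{{\mathbb T}}\def\C{{\mathbb C}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tight uniform algebras]{Tight uniform algebras that are not strongly tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct two uniform algebras $A\subset C(K)$ for which the Hankel-type operators
\[
S_g(f)=gf+A,\qquad f\in A,
\]
are weakly compact for all $g\in C(K)$, but not compact for all $g$. This settles a problem raised by Saccone on the tight algebras of Cole and Gamelin. One of the algebras has the Dunford--Pettis property and the other one does not. The main tools are Paley type inequalities and their converses, which allow us to identify the quotient of $A$ by a principal ideal with $\ell^2$ or with $\ell^2\oplus\ell^4$.
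\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a uniform algebra on a compact Hausdorff space $K$. Each $g\in C(K)$ induces a \emph{Hankel-type operator}
\[
S_g:A\to C(K)/A,\qquad S_g(f)=gf+A.
\]
The algebra is called \emph{tight} if all these operators are weakly compact, and \emph{strongly tight} if all of them are compact.

Tightness was introduced by B. Cole and T. W. Gamelin \cite{CG} as an abstract form of the solvability of the $\overline\partial$-problem with a small gain. They proved that $R(K)$ is tight for every compact plane set, and that $A(D)$ is tight for every strictly pseudoconvex domain with $C^2$ boundary. In both cases the operators $S_g$ are in fact compact. J. Bourgain \cite{Bourgain} related these operators to the Dunford--Pettis property, that is, to the property that every weakly compact operator defined on the space takes weakly null sequences to norm null sequences. His method was developed by J. A. Cima and R. M. Timoney \cite{CT}. Building on it, S. F. Saccone \cite{Saccone95} showed that a strongly tight algebra has both the Dunford--Pettis property and the Pe\l czy\'nski property. Afterwards he obtained the second property from tightness alone \cite[Theorem 2.1]{Saccone97}. We refer to \cite{Gorkin,Saccone98} for surveys.

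For closed subspaces of $C(K)$ the two notions are different. An infinite-dimensional reflexive subspace is tight and not strongly tight, and the same happens with a certain copy of the space of uniformly convergent Taylor series \cite{Saccone97}. The corresponding problem for algebras was left open by Saccone, who pointed out in \cite[Section 1]{Saccone97} that no tight uniform algebra was known to fail strong tightness. In particular, it was unknown whether a tight algebra must have the Dunford--Pettis property. We are not aware of any later answer to these questions. Let us mention that H. Milne \cite{Milne} gave uniform algebras without the Dunford--Pettis property, defined on unit balls of dual Banach spaces. The tightness of the algebras of that kind is studied in \cite{CCG}.

Our main result answers both questions. Let $\T$ be the unit circle and let $\Delta=\{-1,1\}^{\N}$ be the Cantor set.

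\begin{theorem}\label{Thm:main}
Let $K=\T\times\Delta$ and let $z:K\to\T$ be the first coordinate. There are uniform algebras $A_2$ and $A_4$ on $K$, containing $z$, with the following properties.
\begin{enumerate}
\item The Banach space $A_2/zA_2$ is isomorphic to $\ell^2$, and $A_4/zA_4$ is isomorphic to $\ell^2\oplus\ell^4$ (see Theorem \ref{Thm:quotient}).
\item Both algebras are tight and neither of them is strongly tight. This holds on every compact space on which they are represented as uniform algebras, in particular on their maximal ideal spaces (see Theorem \ref{Thm:tight}).
\item The algebra $A_2$ and its dual have the Dunford--Pettis property (see Theorem \ref{Thm:DP}).
\item The algebra $A_4$ fails the Dunford--Pettis property (see Theorem \ref{Thm:notDP}).
\end{enumerate}
\end{theorem}

Thus, among uniform algebras, tightness does not imply the Dunford--Pettis property, and these two properties together do not imply strong tightness.

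The algebras are defined in Section 2, in such a way that $A$ and $\overline z$ generate $C(K)$. Since $\|S_{\overline z}f\|=\dist(f,zA)$, statement (2) comes down to proving that $A/zA$ is reflexive and infinite-dimensional. There is a natural obstacle. The algebra contains functions supported on disjoint small pieces of $K$, and these tend to produce a copy of $c_0$ in the quotient. We avoid it by attaching to each generator several correcting terms with large coefficients. Their size is not decreased by localization, and they dominate the norm in the quotient. The terms are arranged so that the span of the generators is still an algebra.

The estimates that we need are collected in Section 3. They are analogues of Paley's inequality for lacunary coefficients \cite{Paley} and of its dual interpolation statement. For the latter we use a variant of the construction by the Schur algorithm due to J. J. F. Fournier \cite{Fournier}. The exponent $4$ enters through the classical way of finding $\ell^{4/3}$ in $L^1$ by means of independent variables with heavy tails. In Section 4 we identify the quotient $A/zA$, and Section 5 is devoted to the operators $S_g$.

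All spaces are complex and $\N=\{1,2,\dots\}$. Distances are taken in the uniform norm, and $B_Y$ stands for the closed unit ball of $Y$. We write $a\lesssim b$ when $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ when also $b\lesssim a$. The coefficient of $z^n$ in a Laurent polynomial $h$ is denoted by $\widehat h(n)$.

\section{The algebras and their first properties}

From now on $K=\T\times\Delta$. Let $m$ and $\nu$ be the Haar probability measures of $\T$ and $\Delta$, and put $\mu=m\otimes\nu$. We denote by $r_1,r_2,\dots$ the coordinates of $\Delta$, and by $w_S=\prod_{k\in S}r_k$ the Walsh function of a finite set $S\subset\N$. For $j\ge0$, let $E_j$ be the algebra of functions depending only on $r_1,\dots,r_j$. The linear span $\mathcal P$ of the functions $z^nw_S$, with $n\in\Z$, is a dense subalgebra of $C(K)$.

We treat the two algebras at the same time. They depend on a parameter $p\in\{2,4\}$ through a partition $\N=I_0\cup I_-\cup I_+$ and a sequence of weights $t_k$.

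\begin{definition}
If $p=2$, we take $I_0=\N$, $I_-=I_+=\emptyset$, and $t_k=1$ for all $k$.

If $p=4$, we split $\N$ into consecutive blocks $J_1,J_2,\dots$, where $J_h$ has $h+2$ elements. The first $h$ elements of $J_h$ are placed in $I_0$. The last two, denoted by $k_h^-$ and $k_h^+$, are placed in $I_-$ and $I_+$, respectively. Define the function $b_h=2^{-s}$ on $\Delta$, where $s$ is the largest integer in $[0,h]$ such that $r_k=1$ for the first $s$ elements $k$ of $J_h$. We set
\[
t_k=1\quad(k\in I_0),\qquad t_{k_h^-}=b_h^{3/4},\qquad t_{k_h^+}=\frac{b_h^{1/4}}{(1+b_1+\dots+b_h)^{1/2}}.
\]
\end{definition}

In both cases $0<t_k\le1$, $t_k\in E_{k-1}$, and $t_k$ depends only on coordinates with index in $I_0$. If $p=4$, then $\min J_h\ge h$, the variables $b_h$ are independent, and
\begin{equation}\label{Eq:distribution}
\nu(b_h\le2^{-s})=2^{-s}\quad(0\le s\le h),\qquad \nu(b_h\le y)\le y\quad(y>0).
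\end{equation}
Moreover, at every point of $\Delta$,
\begin{equation}\label{Eq:sum-t}
\sum_{k\in I_+}t_k^4\le\sum_{h\ge1}\left(\frac1{1+b_1+\dots+b_{h-1}}-\frac1{1+b_1+\dots+b_h}\right)\le1.
\end{equation}

Let $\Gamma$ be the set of pairs $\alpha=(k,S)$ with $k\in\N$ and $S\subset\{1,\dots,k-1\}$. We call $\ell(\alpha)=k$ the \emph{level} of $\alpha$ and $d(\alpha)=\max S$ its \emph{depth}, with $\max\emptyset=0$. Put $N_k=100^k$, and let $\varepsilon_k$ be $0$, $-1$ or $1$ according as $k$ belongs to $I_0$, $I_-$ or $I_+$. We define
\[
e_\alpha=z^{N_k+\varepsilon_k4^{d(\alpha)}}\,t_k\,r_k\,w_S,\qquad \alpha=(k,S)\in\Gamma.
\]
Since $t_k$ is invertible in $E_{k-1}$, every $f\in\mathcal P$ is in a unique way a finite sum
\[
f=f_0+\sum_{\alpha\in\Gamma}f_\alpha e_\alpha,
\]
where $f_0$ and the $f_\alpha$ are Laurent polynomials in $z$. Their coefficients are given by $\widehat f_0(n)=\int f\,\overline z^{\,n}\,d\mu$ and
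\begin{equation}\label{Eq:coefficient}
\widehat f_\alpha(n)=\int_K f\,\overline z^{\,n+N_k+\varepsilon_k4^{d(\alpha)}}\,t_k^{-1}r_kw_S\,d\mu .
\end{equation}

Let $X$ be the Banach space of the families $c=(c_\alpha)_{\alpha\in\Gamma}$ with
\[
\|c\|_X=\Bigl(\sum_{\ell(\alpha)\in I_0}|c_\alpha|^2\Bigr)^{1/2}+\Bigl(\sum_{\ell(\alpha)\notin I_0}|c_\alpha|^4\Bigr)^{1/4}<+\infty .
\]
Thus $X$ is $\ell^2$ if $p=2$, and $\ell^2\oplus\ell^4$ if $p=4$. A family indexed by a subset of $\Gamma$ is always extended by zero.

Next we choose the indices of the correcting terms. Fix an injective map $\tau$ from the set of triples $(k,i,T)$, with $k\in\N$, $i\ge0$ and $T\subset\N$ finite, into $\N$. We require that $\tau(k,i,T)>k$, that $\tau(k,i,T)\in I_0$ if $k\in I_0$, and that $\tau(k,i,T)\in I_-$ otherwise. For $\alpha=(k,S)$ and $0\le i<d(\alpha)$, put
\[
\sigma_i\alpha=\bigl(\tau(k,i,S\cap[i,\infty)),\,S_i\bigr),\qquad
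S_0=\emptyset,\quad S_i=(S\cap[1,i))\cup\{i\}\quad(i\ge1).
\]

\begin{lemma}\label{Lem:sigma}
The maps $\sigma_i$ have the following properties.
\begin{enumerate}
\item $d(\sigma_i\alpha)=i$, $\ell(\sigma_i\alpha)>\ell(\alpha)$, and $\ell(\sigma_i\alpha)\notin I_+$.
\item The map $\sigma_i$ is injective, and moving the entries of a family $(c_\alpha)_{d(\alpha)>i}$ to the positions $\sigma_i\alpha$ does not change its norm in $X$.
\item Let $\alpha=(k,S)$ and $R\subset\{1,\dots,s\}$, with $s<d(\alpha)$, and put $\alpha'=(k,S\triangle R)$. Then $w_Re_\alpha=e_{\alpha'}$, and $w_Re_{\sigma_i\alpha}=e_{\sigma_i\alpha'}$ whenever $s<i<d(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is immediate. The level of $\sigma_i\alpha$ determines $k$ and $S\cap[i,\infty)$, while $S_i$ determines $S\cap[1,i)$. Also, $\ell(\sigma_i\alpha)\in I_0$ if and only if $k\in I_0$. This gives (2). In (3) we have $d(\alpha')=d(\alpha)$. If $i>s$, the sets $S$ and $S\triangle R$ agree on $[i,\infty)$, so that $\sigma_i\alpha$ and $\sigma_i\alpha'$ have the same level, and $(S\triangle R)_i=S_i\triangle R$.
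\end{proof}

\begin{definition}
For $\alpha\in\Gamma$, set
\begin{equation}\label{Eq:u}
u_\alpha=e_\alpha+4^{d(\alpha)}\sum_{0\le i<d(\alpha)}8^{-i}z^{-2^i}e_{\sigma_i\alpha}.
\end{equation}
Let $M$ be the linear span of the functions $z^n$ and $z^nu_\alpha$, with $n\ge0$ and $\alpha\in\Gamma$. We denote by $A=A_p$ the closure of $M$ in $C(K)$.
\end{definition}

Notice that $zM\subset M$ and that $zA$ is the closure of $zM$. Every $f\in M$ is a finite sum
\begin{equation}\label{Eq:g}
f=g_0+\sum_{\alpha\in\Gamma}g_\alpha u_\alpha
\end{equation}
with analytic polynomials $g_0$ and $g_\alpha$. By Lemma \ref{Lem:sigma}, we have $f_0=g_0$ and
\begin{equation}\label{Eq:f-and-g}
f_\beta=\begin{cases}
g_\beta+8^{-i}4^{d(\alpha)}z^{-2^i}g_\alpha,&\text{if }\beta=\sigma_i\alpha,\\
g_\beta,&\text{if $\beta$ is not of this form.}
\end{cases}
\end{equation}
Downward induction on the depth shows that the representation \eqref{Eq:g} is unique.

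Given $0\le j<l$, we say that $v$ is a \emph{simple function of level $l$ and order $j$} if
\[
v=z^nt_lr_lg,\qquad g\in E_j,\quad |n-N_l|\le2\cdot4^j.
\]
Such a function also has order $j'$ for all $j\le j'<l$. Every summand of $u_\alpha$ is simple, with order $d(\alpha)$ and level at least $\ell(\alpha)$. The next lemma says that a function falls into $zM$ once it is multiplied by a high enough power of $z$.

\begin{lemma}\label{Lem:absorb}
Let $g\in E_s$.
\begin{enumerate}
\item If $n\ge2^{d(\alpha)}$, then $z^ne_\alpha\in zM$.
\item If $0\le s<k$ and $n\ge N_k+2\cdot4^s$, then $z^nt_kr_kg\in zM$.
\item If $s\ge1$ and $n\ge N_s+4^s$, then $z^ng\in zM$.
\item If $v$ is a simple function of order $s$ and $n\ge4^{s+1}$, then $z^ngv\in zM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the depth. We have $z^nu_\alpha\in zM$. The difference $z^n(u_\alpha-e_\alpha)$ is zero if $d(\alpha)=0$. Otherwise it is a combination of functions $z^{n-2^i}e_{\sigma_i\alpha}$ with $i<d(\alpha)$, and $n-2^i\ge2^i$.

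(2) We may suppose that $g=w_S$ with $j=\max S\le s$. Then the function equals $z^{n'}e_{(k,S)}$ with $n'\ge2\cdot4^s-4^j\ge2^j$, and (1) applies.

(3) Write $g=c+\sum_{k=1}^st_kr_kh_k$, with $c\in\C$ and $h_k\in E_{k-1}$, and apply (2) to each term of the sum.

(4) If $v$ has level $l$, the exponent of $z$ in $z^ngv$ is at least $N_l+2\cdot4^s$. Hence the result follows from (2).
\end{proof}

\begin{proposition}\label{Prop:algebra}
We have $u_\alpha u_\beta\in zM$ for all $\alpha,\beta\in\Gamma$. The space $A$ is a uniform algebra on $K$ whose Shilov boundary is $K$. For every $g\in\mathcal P$ there is $n\ge0$ such that $z^ng\in M$.
\end{proposition}
\begin{proof}
\noindent{\bf Claim.} If $s<\ell(\beta)$, $g\in E_s$ and $n\ge4^{s+1}$, then $z^ngu_\beta\in zM$.

If $d(\beta)\le s$, all the summands of $u_\beta$ are simple of order $s$, and we use Lemma \ref{Lem:absorb}(4). Suppose that $d(\beta)>s$. We may take $g=w_R$ with $R\subset\{1,\dots,s\}$. Let $\beta'$ be associated with $\beta$ and $R$ as in Lemma \ref{Lem:sigma}(3). That lemma gives
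\[
w_Ru_\beta-u_{\beta'}=4^{d(\beta)}\sum_{i=0}^s8^{-i}z^{-2^i}\bigl(w_Re_{\sigma_i\beta}-e_{\sigma_i\beta'}\bigr).
\]
The right-hand side is a sum of simple functions of order $s$. Since $z^nu_{\beta'}\in zM$, the Claim follows again from Lemma \ref{Lem:absorb}(4).

Now assume that $\ell(\alpha)\le\ell(\beta)=k$. Observe that a simple function of level $s$ has the form
\begin{equation}\label{Eq:simple}
z^ng,\qquad g\in E_s,\quad n\ge N_s-4^s/2\ge4^{s+1}.
\end{equation}
Let $v$ be a summand of $u_\alpha$, of level $s$. If $s<k$, then $vu_\beta\in zM$ by the Claim. If $s\ge k$, take a summand $v'$ of $u_\beta$, of level $s'\ge k$. Both $v$ and $v'$ have order $k-1$. If $s<s'$, then $v'$ has order $s$, and $vv'\in zM$ by \eqref{Eq:simple} and Lemma \ref{Lem:absorb}(4). The case $s'<s$ is symmetric. If $s=s'$, then $vv'=z^ng$ with $g\in E_s$ and $n\ge2N_s-4^s\ge N_s+4^s$, and Lemma \ref{Lem:absorb}(3) applies. Therefore $u_\alpha u_\beta\in zM$, so that $M$ and $A$ are algebras.

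The last statement follows from Lemma \ref{Lem:absorb}(3), and it implies that $A$ separates points. Finally, let $\zeta\in\T$ and let $V\subset\Delta$ be a nonempty clopen set. For $n$ large and every $q\in\N$, the function $z^n\chi_V\,((1+\overline\zeta z)/2)^q$ belongs to $A$. It has modulus one on $\{\zeta\}\times V$, and it tends to zero uniformly outside any neighborhood of this set as $q\to\infty$. Hence the Shilov boundary is $K$.
\end{proof}

\section{Paley type inequalities}

In this section we fix the depth $j$ and compare the uniform norm with the norm of $X$. The constants will grow at most like $3^j$. This loss will be absorbed by the coefficients in \eqref{Eq:u}.

\subsection{Estimates of the coefficients}

\begin{proposition}\label{Prop:Paley}
Let $f\in M$, $j\ge0$, and let $n<2^j$ be an integer. Then
\[
\bigl\|\bigl(\widehat f_\alpha(n)\bigr)_{d(\alpha)=j}\bigr\|_X\lesssim3^j\|f\|_\infty .
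\]
If $p=2$, the left-hand side is at most $\|f\|_{L^2(\mu)}$.
\end{proposition}
\begin{proof}
For the levels in $I_0$, formula \eqref{Eq:coefficient} and Bessel's inequality bound the $\ell^2$-norm of the coefficients by $\|f\|_{L^2(\mu)}$. This settles the case $p=2$. Let $p=4$. There are at most $2^j$ sets $S$ with $\max S=j$, and $(j+1)2^{5j/4}\lesssim3^j$. So it is enough to fix one such $S$ and to prove that
\begin{equation}\label{Eq:goal}
\Bigl(\sum_{k\in I,\ k>j}|\widehat f_{(k,S)}(n)|^4\Bigr)^{1/4}\lesssim(j+1)2^{j/4}\|f\|_\infty
\end{equation}
for $I=I_-$ and for $I=I_+$.

\medskip
\noindent{\bf Levels in $I_-$.} By \eqref{Eq:coefficient} and duality, it suffices to bound by an absolute constant the $L^1(\mu)$-norm of any finite sum
\[
\sum_hc_hz^{n_h}r_{k_h^-}b_h^{-3/4},\qquad n_h\in\Z,\quad\sum_h|c_h|^{4/3}\le1.
\]
Put $y_h=|c_h|^{4/3}$ and $\xi_h=|c_h|b_h^{-3/4}$. By \eqref{Eq:distribution}, we have $\nu(\xi_h>\lambda)\le y_h\lambda^{-4/3}$ for $\lambda>0$. Hence
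\[
\int_{\{\xi_h>1\}}\xi_h\,d\nu\le y_h+\int_1^\infty y_h\lambda^{-4/3}\,d\lambda=4y_h,\qquad
\int_{\{\xi_h\le1\}}\xi_h^2\,d\nu\le\int_0^12y_h\lambda^{-1/3}\,d\lambda=3y_h.
\]
Split the term with index $h$ according to whether $\xi_h>1$ or $\xi_h\le1$. The parts of the second kind are orthogonal, because of the factors $r_{k_h^-}$. Thus the $L^1(\mu)$-norm is at most $4+\sqrt3$.

\medskip
\noindent{\bf Levels in $I_+$.} By \eqref{Eq:f-and-g} and Lemma \ref{Lem:sigma}(1), the polynomial $f_\alpha$ is analytic if $\ell(\alpha)\in I_+$. So we may assume that $n\ge0$. Write $f^{(l)}=\sum_{\ell(\alpha)=l}f_\alpha e_\alpha$. For $k\in I_+$ with $k>j$, put $n_k=N_k+4^j+n$. The coefficient of $z^{n_k}$ in $f^{(k)}$ is $t_kr_k\gamma_k$, where
\[
\gamma_k=\sum_{T\subset\{1,\dots,k-1\}}\widehat f_{(k,T)}\bigl(4^j+n-4^{\max T}\bigr)\,w_T .
\]
Since $4^j+n<4^{j+1}$, the terms with $\max T>j$ vanish. Consequently,
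\begin{equation}\label{Eq:gamma}
\gamma_k\in E_j,\qquad \widehat f_{(k,S)}(n)=\int_\Delta\gamma_kw_S\,d\nu.
\end{equation}
The functions $f_0$ and $f^{(l)}$, for $l<k$, do not depend on $r_k$. If $l>k$, then $f^{(l)}$ is a sum of simple functions of level $l$ multiplied by nonnegative powers of $z$. Hence all its exponents are at least $N_l-4^l/2>n_k$. Therefore, integrating only in $z$ and in the single coordinate $r_k$, we obtain
\begin{equation}\label{Eq:partial}
\frac12\sum_{r_k=\pm1}\int_\T f\,\overline z^{\,n_k}r_k\,dm=t_k\gamma_k .
\end{equation}

For $h>j$, the function $t_{k_h^+}\gamma_{k_h^+}$ depends only on the first $j$ coordinates and on coordinates with index in $I_0$. We integrate \eqref{Eq:partial} in all the coordinates $r_{k_i^+}$ with $i>j$, keeping the other ones fixed. Bessel's inequality then yields
\begin{equation}\label{Eq:Bessel}
\sum_{h>j}t_{k_h^+}(x)^2\,|\gamma_{k_h^+}(x)|^2\le\|f\|_\infty^2,\qquad x\in\Delta .
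\end{equation}

Fix the first $j$ coordinates of $x$. This determines the finitely supported sequence $a=(\gamma_{k_h^+}(x))_{h>j}$. Suppose that $a\ne0$ and put $y_h=|a_h|^4/\|a\|_4^4$. We are still free to choose the values $b_h(x)$ for $h>j$. Let $b_h(x)$ be the smallest number in $\{1,2^{-1},\dots,2^{-h}\}$ which is at least $y_h$. Then $b_h(x)\le2y_h+2^{-h}$, so that $1+b_1(x)+\dots+b_h(x)\le j+4$ and
\[
t_{k_h^+}(x)^2\ge\frac{|a_h|^2}{(j+4)\|a\|_4^2}.
\]
By \eqref{Eq:Bessel}, it follows that $\|a\|_4\le(j+4)^{1/2}\|f\|_\infty$.

There remain at most $j$ levels $k=k_h^+>j$ with $h\le j$. For them we have $t_k\ge2^{-j/4}(j+1)^{-1/2}$, and \eqref{Eq:partial} gives $|\gamma_k|\le2^{j/4}(j+1)^{1/2}\|f\|_\infty$. Altogether,
\[
\Bigl(\sum_{k\in I_+,\ k>j}|\gamma_k|^4\Bigr)^{1/4}\lesssim(j+1)2^{j/4}\|f\|_\infty
\]
at every point of $\Delta$. Now \eqref{Eq:goal} follows from \eqref{Eq:gamma} and Minkowski's inequality.
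\end{proof}

\subsection{Converse Paley type inequalities}

We begin by showing that, modulo $zA$, a sum of simple functions is controlled by its square function. As in \cite{Fournier}, the bounded representative comes from a composition of M\"obius maps. We modify the maps so that their derivative at the origin is one.

\begin{lemma}\label{Lem:Schur}
Let $v_1,\dots,v_q$ be simple functions of order $j$ and levels $k_1<\dots<k_q$. Then
\[
\dist\Bigl(\sum_{h=1}^qv_h,\,zA\Bigr)\le3\,\Bigl\|\Bigl(\sum_{h=1}^q|v_h|^2\Bigr)^{1/2}\Bigr\|_\infty .
\]
\end{lemma}
\begin{proof}
We may assume that $\sum_h|v_h|^2\le1$. Put $\rho_0=3$ and $\rho_h=3-\sum_{i\le h}|v_i|^2$. Then $\rho_h\in E_{k_h}$ and $2\le\rho_h\le3$. At a fixed point of $K$, consider the M\"obius maps
\[
\varphi_h(w)=v_h+\frac w{1+\rho_h^{-2}\overline{v_h}w}
=\frac{v_h+w}{1+\rho_h^{-2}\overline{v_h}w}+\frac{\rho_h^{-2}|v_h|^2w}{1+\rho_h^{-2}\overline{v_h}w}.
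\]
Let $|w|\le\rho_h$. The first fraction on the right has modulus at most $\rho_h$. Since $|\rho_h^{-2}\overline{v_h}w|\le1/2$, the second one has modulus at most $2|v_h|^2/\rho_h\le|v_h|^2$. Hence $|\varphi_h(w)|\le\rho_{h-1}$. It follows that $\Psi_h=\varphi_1\circ\dots\circ\varphi_h$ is bounded by $3$ on the disc $|w|\le\rho_h$.

We check by induction that
\[
\Psi_h(w)=F_h+\frac{P_hw}{1+Q_hw},\qquad P_h\ne0,
\]
starting with the identity map $\Psi_0$, for which $F_0=Q_0=0$ and $P_0=1$. If $\Psi_{h-1}$ has this form, its boundedness on $|w|\le2$ forces $|Q_{h-1}|\le1/2$. Thus $D_h=1+Q_{h-1}v_h$ satisfies $|D_h-1|\le1/2$, and substitution gives
\begin{equation}\label{Eq:recursion}
F_h=F_{h-1}+\frac{P_{h-1}}{D_h}\,v_h,\qquad P_h=\frac{P_{h-1}}{D_h^2},\qquad Q_h=\rho_h^{-2}\overline{v_h}+\frac{Q_{h-1}}{D_h}.
\end{equation}
These formulas define continuous functions on $K$, and $|F_q|=|\Psi_q(0)|\le3$. It remains to see that $F_q-\sum_hv_h\in zA$.

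Let $H_s$ be the closed algebra generated by $z$ and $E_s$. Let $n_h$ be the exponent of $z$ in $v_h$, and put $n_0=k_0=0$. Since $|n_h-N_{k_h}|\le4^{k_h}/2$, we have $n_h-n_{h-1}\ge N_{k_h}/2$. If $Q_{h-1}\in z^{-n_{h-1}}H_{k_{h-1}}$, then $D_h-1\in z^{N_{k_h}/2}H_{k_h}$, and the geometric series shows that
\begin{equation}\label{Eq:D}
D_h^{-1}\in1+z^{N_{k_h}/2}H_{k_h}.
\end{equation}
By \eqref{Eq:recursion}, we then get $Q_h\in z^{-n_h}H_{k_h}$. So \eqref{Eq:D} holds for all $h$. Multiplying the factors in increasing order of the index, we obtain
\[
\frac{P_{h-1}}{D_h}-1=D_1^{-2}\cdots D_{h-1}^{-2}D_h^{-1}-1\in\sum_{i=1}^hz^{N_{k_i}/2}H_{k_i}.
\]
Finally, $v_hz^{N_s/2}H_s\subset zA$ for $s=k_i$ with $i\le h$. If $s<k_h$, this follows from Lemma \ref{Lem:absorb}(4), because $v_h$ has order $s$ and $N_s/2\ge4^{s+1}$. If $s=k_h$, it follows from Lemma \ref{Lem:absorb}(3), because $n_h+N_s/2\ge N_s+4^s$. Therefore
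\[
F_q-\sum_{h=1}^qv_h=\sum_{h=1}^q\Bigl(\frac{P_{h-1}}{D_h}-1\Bigr)v_h\in zA.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:converse}
Let $j\ge0$ and $-2^j\le n\le0$. For every finitely supported family $c=(c_\alpha)_{d(\alpha)=j}$,
\[
\dist\Bigl(z^n\sum_{d(\alpha)=j}c_\alpha e_\alpha,\,zA\Bigr)\lesssim3^j\|c\|_X .
\]
\end{proposition}
\begin{proof}
Since $(j+1)2^j\lesssim3^j$, it is enough to obtain the bound $\lesssim(j+1)\|c\|_X$ when $c$ is supported on the pairs $(k,S)$ with $S$ fixed and with $k$ in only one of the sets $I_0$, $I_+$, $I_-$. The functions $z^ne_{(k,S)}$ are simple of order $j$ and have modulus $t_k$.

For $I_0$, Lemma \ref{Lem:Schur} gives the bound $3\|c\|_X$. For $I_+$ it gives the same bound, since the Cauchy--Schwarz inequality and \eqref{Eq:sum-t} yield
\[
\sum_{k\in I_+}|c_{(k,S)}|^2t_k^2\le\Bigl(\sum_{k\in I_+}|c_{(k,S)}|^4\Bigr)^{1/2}.
\]

For $I_-$, write $a_h=c_{(k_h^-,S)}$ and $v_h=z^ne_{(k_h^-,S)}$ for the indices $h$ with $k_h^->j$. Normalize so that $\sum_h|a_h|^4\le1/4$. Let $\Lambda$ be the set of indices $h>j$ with $|a_h|^4\ge2^{-h}$. The other indices contribute little:
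\begin{equation}\label{Eq:rest}
\Bigl\|\sum_{h\notin\Lambda}a_hv_h\Bigr\|_\infty\le j+\sum_{h\ge1}2^{-h/4}\le j+6.
\end{equation}
For $h\in\Lambda$, choose $y_h\in\{1,2^{-1},\dots,2^{-h}\}$ with $|a_h|^4\le y_h<2|a_h|^4$. Then $\sum_{h\in\Lambda}y_h\le1/2$. The sets
\[
G_h=\{b_h\le y_h\}\setminus\bigcup_{i\in\Lambda,\ i<h}\{b_i\le y_i\},\qquad h\in\Lambda,
\]
are pairwise disjoint, and $\nu(G_h)\ge y_h/2$ by \eqref{Eq:distribution} and independence. Put $\psi_h=\chi_{G_h}/\nu(G_h)$. On $G_h$ we have $|a_h\psi_hv_h|\le y_h^{1/4}(2/y_h)y_h^{3/4}=2$. Hence
\begin{equation}\label{Eq:disjoint}
\Bigl\|\sum_{h\in\Lambda}a_h\psi_hv_h\Bigr\|_\infty\le2.
\end{equation}

The function $\psi_h$ has mean one and depends only on coordinates with index strictly between $j$ and $k_h^-$. So $\psi_h-1$ is a combination of functions $w_R$ with $\emptyset\ne R\subset(j,k_h^-)$. If $i=\max R$, then
\[
w_Rv_h=z^{n+4^i-4^j}e_{(k_h^-,S\cup R)},\qquad n+4^i-4^j\ge4^i/2\ge2^i.
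\]
By Lemma \ref{Lem:absorb}(1), we conclude that $(\psi_h-1)v_h\in zM$. Together with \eqref{Eq:rest} and \eqref{Eq:disjoint}, this gives $\dist(\sum_ha_hv_h,zA)\le j+8$.
\end{proof}

\section{On the quotient $A/zA$}

We now combine the estimates for the different depths. For $f\in M$ written as in \eqref{Eq:g}, define
\[
\Phi f=\Bigl(g_0(0),\ \bigl(4^{d(\alpha)}g_\alpha(0)\bigr)_{\alpha\in\Gamma}\Bigr)\in\C\oplus X .
\]

\begin{theorem}\label{Thm:quotient}
The map $\Phi$ extends to a bounded operator from $A$ onto $\C\oplus X$, and
\[
\|\Phi f\|\asymp\dist(f,zA),\qquad f\in A.
\]
In particular, $A/zA$ is isomorphic to $\ell^2$ if $p=2$, and to $\ell^2\oplus\ell^4$ if $p=4$. Moreover, if $p=2$, then
\begin{equation}\label{Eq:L2}
\dist(f,zA)\lesssim\|f\|_{L^2(\mu)},\qquad f\in A.
\end{equation}
\end{theorem}
\begin{proof}
Let $f\in M$. We first show that $\dist(f,zA)\lesssim\|\Phi f\|$. Put $c_\alpha=4^{d(\alpha)}g_\alpha(0)$. Modulo $zM$, the function $f-g_0(0)$ is equal to
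\[
\sum_\alpha4^{-d(\alpha)}c_\alpha u_\alpha
=\sum_{j\ge0}4^{-j}\sum_{d(\alpha)=j}c_\alpha e_\alpha+\sum_{i\ge0}8^{-i}z^{-2^i}\sum_{d(\alpha)>i}c_\alpha e_{\sigma_i\alpha}.
\]
Proposition \ref{Prop:converse} applies to each of the inner sums, by Lemma \ref{Lem:sigma}. Thus
\begin{equation}\label{Eq:upper}
\dist(f,zA)\lesssim|g_0(0)|+\Bigl(\sum_{j\ge0}(3/4)^j+\sum_{i\ge0}(3/8)^i\Bigr)\|c\|_X\lesssim\|\Phi f\|.
\end{equation}

Next we prove that $\|\Phi f\|\lesssim\|f\|$. Here $\|f\|$ denotes $\|f\|_\infty$ if $p=4$, and $\|f\|_{L^2(\mu)}$ if $p=2$. Let $C$ be the constant in Proposition \ref{Prop:Paley}. For $i\ge0$, consider the quantities
\[
\omega_i=\max_{0\le n<2^i}\bigl\|\bigl(4^{d(\alpha)}\widehat g_\alpha(n)\bigr)_{d(\alpha)>i}\bigr\|_X,\qquad
\kappa_i=\max_{0\le n<2^i}\bigl\|\bigl(\widehat g_\beta(n)\bigr)_{d(\beta)=i}\bigr\|_X .
\]
Since $|g_0(0)|=|\int f\,d\mu|\le\|f\|$, we have to estimate $\omega_0$ and $\kappa_0$.

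Let $0\le n<2^i$ and $d(\alpha)>i$. The polynomial $g_{\sigma_i\alpha}$ is analytic and $n-2^i<0$, so that \eqref{Eq:f-and-g} gives
\[
\widehat f_{\sigma_i\alpha}(n-2^i)=8^{-i}4^{d(\alpha)}\widehat g_\alpha(n).
\]
By Lemma \ref{Lem:sigma}(2) and Proposition \ref{Prop:Paley}, it follows that
\begin{equation}\label{Eq:omega}
\omega_i\le C\,24^i\|f\| .
\end{equation}

Now let $0\le n<2^i$ and $d(\beta)=i$. Again by \eqref{Eq:f-and-g},
\[
\widehat g_\beta(n)=\widehat f_\beta(n)-8^{-i}4^{d(\alpha)}\widehat g_\alpha(n+2^i)\qquad\text{if }\beta=\sigma_i\alpha,
\]
and $\widehat g_\beta(n)=\widehat f_\beta(n)$ for the remaining $\beta$. Observe that $n+2^i<2^{i+1}$. We separate the indices with $d(\alpha)>i+1$ from those with $d(\alpha)=i+1$. Using Proposition \ref{Prop:Paley}, Lemma \ref{Lem:sigma}(2) and \eqref{Eq:omega}, we get
\[
\kappa_i\le C\,3^i\|f\|+8^{-i}\omega_{i+1}+8^{-i}4^{i+1}\kappa_{i+1}\le25\,C\,3^i\|f\|+2^{2-i}\kappa_{i+1}.
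\]
The sum in \eqref{Eq:g} is finite, so $\kappa_i=0$ for large $i$. Iterating the last inequality, we arrive at
\[
\kappa_0\le25\,C\,\|f\|\sum_{i\ge0}3^i\prod_{s=0}^{i-1}2^{2-s}
=25\,C\,\|f\|\sum_{i\ge0}12^i\,2^{-i(i-1)/2}\lesssim\|f\|.
\]
This and \eqref{Eq:omega} prove that $\|\Phi f\|\lesssim\|f\|$.

Consequently, $\Phi$ extends continuously to $A$. It vanishes on $zM$, and hence on $zA$, so that $\|\Phi f\|\lesssim\dist(f,zA)$. The estimates \eqref{Eq:upper} and $\|\Phi f\|\lesssim\|f\|$ pass to $A$ by density, and for $p=2$ they give \eqref{Eq:L2}. Finally, the range of $\Phi$ is closed and contains all the finitely supported families, so it is the whole of $\C\oplus X$.
\end{proof}

\section{Weak compactness of the Hankel-type operator $S_g$}

We shall use the following lemma of Grothendieck \cite[Chapter XIII, Lemma 2]{Diestel}. A subset $W$ of a Banach space $Y$ is relatively weakly compact if, for every $\delta>0$, there is a weakly compact set $W_\delta$ with $W\subset W_\delta+\delta B_Y$.

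\begin{lemma}\label{Lem:weak}
Let $Y$ be a Banach space and let $T:A\to Y$ be a bounded operator. If the norm of the restriction of $T$ to $z^nA$ tends to zero as $n\to\infty$, then $T$ is weakly compact.
\end{lemma}
\begin{proof}
Multiplication by $z$ is an isometry of $A$, so each quotient $z^iA/z^{i+1}A$ is isometric to $A/zA$. This space is reflexive by Theorem \ref{Thm:quotient}. Since reflexivity is a three-space property, $A/z^nA$ is reflexive for all $n$, and so is its dual $(z^nA)^\perp\subset A^*$. Let $\delta_n$ be the norm of the restriction of $T$ to $z^nA$. By the Hahn--Banach theorem,
\[
T^*(B_{Y^*})\subset(\|T\|+\delta_n)B_{(z^nA)^\perp}+\delta_nB_{A^*}.
\]
Grothendieck's lemma shows that $T^*$ is weakly compact. Hence so is $T$.
\end{proof}

Let $\mathfrak M$ be the maximal ideal space of $A$. Since $K$ is the Shilov boundary, the compact spaces on which $A$ can be represented as a uniform algebra are, up to homeomorphism, the closed sets $K'$ with $K\subset K'\subset\mathfrak M$. We identify the elements of $A$ with their Gelfand transforms.

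\begin{theorem}\label{Thm:tight}
Let $p\in\{2,4\}$ and let $K'$ be a closed set with $K\subset K'\subset\mathfrak M$. Then $A_p$ is tight on $K'$, but it is not strongly tight on $K'$.
\end{theorem}
\begin{proof}
Let us see first that $|z|<1$ on $\mathfrak M\setminus K$. Suppose that $\phi\in\mathfrak M$ and $|\phi(z)|=1$. By Proposition \ref{Prop:algebra}, the formula $g\mapsto\phi(z^ng)/\phi(z)^n$, with $n$ large, defines a contractive multiplicative functional on $\mathcal P$. It extends to $C(K)$, so it is the evaluation at a point of $K$. As it agrees with $\phi$ on $M$, we have $\phi\in K$.

Take $g\in C(K')$ and $\delta>0$. By the density of $\mathcal P$ in $C(K)$ and Proposition \ref{Prop:algebra}, there are $s\ge0$ and $h\in A$ such that $|z^sg-h|<\delta$ on $K$. This inequality holds on an open neighborhood $U$ of $K$ in $K'$, and $z^n\to0$ uniformly on the compact set $K'\setminus U$. Thus $|z^{n+s}g-z^nh|\le\delta$ on $K'$ for all large $n$. For such $n$ and every $f\in A$,
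\[
\|S_g(z^{n+s}f)\|\le\|(z^{n+s}g-z^nh)f\|_{C(K')}\le\delta\|f\|_\infty=\delta\|z^{n+s}f\|_\infty .
\]
By Lemma \ref{Lem:weak}, the operator $S_g:A\to C(K')/A$ is weakly compact.

On the other hand, restricting to $K$, where $|z|=1$, we obtain
\begin{equation}\label{Eq:lower}
\|S_{\overline z}f\|\ge\dist(f,zA),\qquad f\in A.
\end{equation}
If $S_{\overline z}$ were compact, the quotient map $A\to A/zA$ would be compact too. This is impossible, because $A/zA$ is infinite-dimensional.
\end{proof}

\subsection{The case $p=2$}
Let us recall Bourgain's criterion \cite{Bourgain}, in the form stated in \cite[Section 1]{Saccone97} (see also \cite{CT}). If $Y$ is a closed subspace of $C(K)$ and $S_g^{**}$ is completely continuous for every $g\in C(K)$, then $Y$ and $Y^*$ have the Dunford--Pettis property.

\begin{theorem}\label{Thm:DP}
The algebra $A_2$ and its dual have the Dunford--Pettis property.
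\end{theorem}
\begin{proof}
For every $n\in\N$ there is a constant $C_n$ such that
\[
\dist(f,z^nA)\le C_n\|f\|_{L^2(\mu)},\qquad f\in A.
\]
For $n=1$ this is \eqref{Eq:L2}. To pass from $n$ to $n+1$, choose $f_1\in A$ with $\|f-zf_1\|_\infty\le2C_1\|f\|_{L^2(\mu)}$. Then $\|f_1\|_{L^2(\mu)}\le(1+2C_1)\|f\|_{L^2(\mu)}$ and
\[
\dist(f,z^{n+1}A)\le\|f-zf_1\|_\infty+\dist(f_1,z^nA).
\]

If $g\in\mathcal P$, then $S_g$ vanishes on $z^nA$ for some $n$, so that $\|S_gf\|\le C_n\|g\|_\infty\|f\|_{L^2(\mu)}$. Hence $S_g=RJ|_A$, where $J:C(K)\to L^2(\mu)$ is the natural map and $R:L^2(\mu)\to C(K)/A$ is bounded. The operator $J^{**}$ is weakly compact, and its domain $C(K)^{**}$ is a space of continuous functions on a compact set. Such spaces have the Dunford--Pettis property, so $J^{**}$ is completely continuous, and the same is true of $S_g^{**}$. Since $\|S_g\|\le\|g\|_\infty$ and $\mathcal P$ is dense, this holds for every $g\in C(K)$. We conclude by Bourgain's criterion.
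\end{proof}

\subsection{The case $p=4$}
The generators of depth zero carry no correcting terms. Those with level in $I_+$ tend to zero pointwise, and they give the last statement of Theorem \ref{Thm:main}.

\begin{theorem}\label{Thm:notDP}
The weakly compact operator $S_{\overline z}$ is not completely continuous on $A_4$. In particular, $A_4$ fails the Dunford--Pettis property.
\end{theorem}
\begin{proof}
For $k\in I_+$, consider the function
\[
u_{(k,\emptyset)}=z^{N_k+1}t_kr_k\in A_4 .
\]
These functions are bounded by one. By \eqref{Eq:sum-t}, they tend to zero at every point of $K$ as $k\to\infty$ in $I_+$. The dominated convergence theorem shows that they form a weakly null sequence. However, $\|\Phi u_{(k,\emptyset)}\|=1$, so Theorem \ref{Thm:quotient} and \eqref{Eq:lower} yield
\[
\|S_{\overline z}u_{(k,\emptyset)}\|\ge\dist(u_{(k,\emptyset)},zA_4)\gtrsim1.\qedhere
\]
\end{proof}

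\begin{remark}
By \cite[Theorem 2.1]{Saccone97}, both algebras have the Pe\l czy\'nski property, and hence weakly sequentially complete duals. So these two conclusions of \cite{Saccone95} hold for all tight algebras, whereas the Dunford--Pettis property does not.
\end{remark}

\begin{remark}
By Proposition \ref{Prop:algebra}, the Banach algebra $A/zA$ is the sum of the constants and an infinite-dimensional ideal with zero multiplication. Hence $A_2$ and $A_4$ are not finitely generated. We do not know whether there is a compact set $L\subset\C^n$ for which the uniform closure of the polynomials on $L$ is tight but not strongly tight.
\end{remark}

\end{document}
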